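\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{nota}[prop]{Notation}
\newtheorem{defn}[prop]{Definition}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\title[Ergodic measures in every dimension]{The number of ergodic measures for multidimensional subshifts of low complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subseteq\AAA^{\ZZ^d}$ be a subshift with $p(n)$ patterns on a cube of side $n$, and let $\alpha=\liminf p(n)/n^d$. For $d=1$, Boshernitzan showed that an aperiodic minimal subshift has at most $\alpha$ ergodic measures. We prove a theorem of this kind in every dimension and identify the only obstruction to it. Suppose that $\alpha<\infty$ and that $X$ has a dense orbit with no periodic ``tubes'' that are wide compared to their period. Our main result shows that $X$ then has at most $C\alpha$ generic measures, and that the \v{C}ech cohomology of its suspension is finite dimensional over every field. The second statement gives a positive answer to a question of Julien for all minimal subshifts that are not limit periodic along lines. Assuming only $\alpha<\infty$, we show that $X$ has at most $(4d)^{2d}\alpha$ non-trivial totally ergodic measures and no non-trivial mixing measure.
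\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a finite alphabet $\AAA$ and a dimension $d\geq 1$. The group $\ZZ^d$ acts on the compact space $\AAA^{\ZZ^d}$ by the shifts
$$(S^ux)(a)=x(a+u),$$
and a \emph{subshift} is a non-empty closed invariant set $X\subseteq\AAA^{\ZZ^d}$. Its \emph{complexity function} $p_X(n)$ counts the restrictions of points of $X$ to $\{1,\dots,n\}^d$. We write $\EEE(X)$ for the set of ergodic probability measures on $X$, and we set
$$\alpha(X)=\liminf_{n\to\infty}\frac{p_X(n)}{n^d}.$$

For $d=1$, much is known about the consequences of $\alpha(X)<\infty$. Boshernitzan \cite{Bo} proved that $|\EEE(X)|\leq\alpha(X)$ if $X$ is minimal and aperiodic. Cyr and Kra \cite{CK1} showed that this is sharp and extended it to non-atomic generic measures, and Dykstra, Ormes and Pavlov \cite{DOP} treated transitive subshifts. Under the regular bispecial condition, Damron and Fickenscher \cite{DF} lowered the bound to $(\alpha(X)+1)/2$, which recovers the bound of Katok \cite{Ka} and Veech \cite{Ve} in terms of the number of intervals of an interval exchange. Low complexity also excludes mixing, by work of Ferenczi \cite{Fe} and Creutz \cite{Cr}.

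These results rest on Rauzy graphs and their few branching vertices, and so they are tied to dimension one. For $d\geq2$, the work around Nivat's conjecture (for example \cite{EKM,CK3,KS}) deduces periodicity from bounds such as $p_X(n)\leq cn^2$ with $c$ small. It does not count measures when $c$ is large. The bounds on $|\EEE(X)|$ that we know of assume more structure, such as linear or dense repetitivity \cite{LP} or a hierarchy with boundedly many supertiles \cite{FS}.

There is also a topological form of the problem. Let $\Omega_X=(X\times\RR^d)/\ZZ^d$ be the suspension of $X$, which is a space of tilings by labeled cubes. Then $|\EEE(X)|\leq\dim\check H^d(\Omega_X;\QQ)$ whenever the right side is finite. Julien \cite{J1} proved that complexity $O(n^d)$ forces finite dimensional rational cohomology when $d=1$, and also for canonical cut-and-project tilings. He then asked the following.

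\begin{ques}[Julien {\cite[Problem 2.5.1]{Ad}}]
If an aperiodic repetitive tiling of $\RR^d$ has complexity $O(n^d)$, does the rational cohomology of its tiling space have finite rank?
\end{ques}

For polyhedral tilings of finite local complexity this is a question about minimal subshifts. Indeed, the tiling space is homeomorphic to some $\Omega_X$ \cite{SW}, and homeomorphisms preserve the growth rate $O(n^d)$ \cite{J2}.

In dimension one, the periodic points are set aside. In higher dimensions the corresponding objects are points that are periodic near a line. Throughout, $|\cdot|$ denotes the sup norm on $\RR^d$.

\begin{defn}\label{DEF_TUBE}
A point $x\in\AAA^{\ZZ^d}$ has a \emph{tube} through $q\in\ZZ^d$, with period $v\in\ZZ^d\setminus\{0\}$ and radius $r\geq 0$, if
$$x(a+v)=x(a)\quad\text{for all $a\in\ZZ^d$ within distance $r$ of the line $q+\RR v$.}$$
For $\kappa\in\NN=\{1,2,\dots\}$, we call $x$ \emph{$\kappa$-tube-free} if, for all large $s\in\NN$, it has no tube with radius $\kappa s$ and period of length at most $s$.
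\end{defn}

When $d=1$, a point is $\kappa$-tube-free exactly when it is not periodic. We now state the main result. Generic measures, which include all ergodic measures, are defined in Section \ref{SSEC_GENERIC}.

\begin{thm}[Main Theorem]\label{THM_MAIN}
Let $X\subseteq\AAA^{\ZZ^d}$ be a subshift with $\alpha=\alpha(X)<\infty$ that contains a $\kappa$-tube-free point with dense orbit.
\begin{enumerate}
\item $X$ has at most $(2\kappa+14d^2)^d\,\alpha$ generic measures. In particular,
$$|\EEE(X)|\leq(2\kappa+14d^2)^d\,\alpha.$$
\item There is a constant $C=C(d,\kappa)$ such that, for every field $\FF$ and $0\leq j\leq d$,
$$\dim\check H^j(\Omega_X;\FF)\leq C\alpha^{j+1}.$$
\end{enumerate}
\end{thm}

The hypothesis on tubes holds with $\kappa=1$ if $X$ has more than one point and each $S^v$, $v\neq0$, is topologically transitive. It also holds for products of one-dimensional aperiodic minimal subshifts. Among minimal subshifts, it can fail for all $\kappa$ only in one very particular way. Call $x$ \emph{limit periodic along lines} if for every $r\in\NN$ it has a tube through the origin with some period $v$ and radius $r|v|$. Every finite pattern of such a point is repeated periodically along a whole line.

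\begin{coro}\label{COR_DICHOTOMY}
Let $X\subseteq\AAA^{\ZZ^d}$ be minimal with $\alpha(X)<\infty$. Then at least one of the following holds.
\begin{enumerate}
\item $\EEE(X)$ is finite and $\check H^*(\Omega_X;\FF)$ is finite dimensional for every field $\FF$.
\item A residual set of points of $X$ is limit periodic along lines.
\end{enumerate}
\end{coro}

The same method gives two results that need no assumption besides low complexity. We call a measure \emph{totally ergodic} if it is ergodic for every $S^v$ with $v\neq0$, and \emph{non-trivial} if it is not a point mass.

\begin{thm}\label{THM_ALL}
Let $X\subseteq\AAA^{\ZZ^d}$ be any subshift with $\alpha=\alpha(X)<\infty$.
\begin{enumerate}
\item $X$ has at most $(4d)^{2d}\alpha$ non-trivial totally ergodic measures.
\item $X$ has no non-trivial mixing measure.
\end{enumerate}
\end{thm}

The examples in Section \ref{SEC_EXAMPLES} show that the growth rate $n^d$ in the Main Theorem cannot be raised, that linear dependence on $\alpha$ in its first part is the correct order, and that the hypothesis on tubes cannot be dropped. We do not obtain the best constant. For $d=1$ ours is weaker than Boshernitzan's, and we do not know whether his constant $1$ is valid in general.

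The difficulty is that the patterns typical for a measure may be periodic on the scale being examined, and then they contribute almost nothing to the complexity. In dimension one this is the case of a loop in the Rauzy graph, and one follows the loop until an orbit leaves it \cite{Bo,CK1,DF}. In higher dimensions, the place where one period breaks may carry other periods. We show that, in the absence of tubes, every pattern extends to a boundedly larger one with no short period at all. It follows that all patterns of a given size are small translates of boundedly many of them. The geometric ideas come from Riemannian geometry: Lemma \ref{LEM_LATTICE} is an abelian form of the Margulis lemma, and the passage from a covering to Betti numbers follows Gromov \cite{Gr}.

\subsection{Outline of paper}

Section \ref{SEC_DEF} contains definitions and first facts about tubes. Section \ref{SEC_PERIODS} is the combinatorial core, and ends with the covering result, Proposition \ref{PROP_COVER}. Section \ref{SEC_COMPLEXES} gives two topological statements that do not involve subshifts, one of which is proven in the appendix. In Section \ref{SEC_ERG} we prove part (1) of the Main Theorem and Theorem \ref{THM_ALL}. Part (2) and Corollary \ref{COR_DICHOTOMY} are proven in Section \ref{SEC_COHOM}. Sections \ref{SEC_EXAMPLES} and \ref{SEC_FUTURE} contain examples and questions.

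\section{Definitions}\label{SEC_DEF}

\subsection{Patterns}

Let $B_r=\{u\in\ZZ^d:|u|\leq r\}$. For $x\in\AAA^{\ZZ^d}$ and $q\in\ZZ^d$, the \emph{pattern of radius $r$ at $q$} is
$$x[q]_r=(S^qx)|_{B_r}.$$
A pattern $w$ \emph{occurs} in $x$ at $q$ if $w=x[q]_r$, and $[w]$ denotes the set of $x\in X$ with $x[0]_r=w$. We will often use the following rule without comment:
$$x[q]_r=y[q']_r\quad\Longrightarrow\quad x[q+u]_{r'}=y[q'+u]_{r'}\ \text{ whenever }|u|+r'\leq r.$$

\subsection{Tubes}

Let $Z(v,r)$ be the set of points of $X$ that have a tube through the origin with period $v$ and radius $r$. It is closed and $S^v$-invariant. A point $x$ has a tube through $q$ with these parameters if and only if $S^qx\in Z(v,r)$.

\begin{lemm}\label{LEM_TUBES}
Let $X$ be a subshift.
\begin{enumerate}
\item A non-trivial totally ergodic measure $\mu$ is non-atomic, and $\mu$-almost every point has no tube.
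\item If $X$ has more than one point and each $S^v$, $v\neq 0$, is topologically transitive, then some point has a dense orbit and no tube.
\item If $X$ is minimal and no point is $\kappa$-tube-free for any $\kappa$, then a residual set of points is limit periodic along lines.
\end{enumerate}
\end{lemm}

\begin{proof}
For part 1, an atom has a finite orbit, so it is fixed by some $S^v$ with $v\neq 0$ and must have full measure. Next, $\mu(Z(v,0))\in\{0,1\}$. If it equals $1$, then $x(v)=x(0)$ almost surely. By invariance $S^v$ is then the identity almost surely, and $\mu$ is a point mass. So all shifts of all the sets $Z(v,0)$ are null.

For part 2, if $Z(v,0)$ had an interior point, transitivity would give $Z(v,0)=X$. Then $S^v$ would be the identity and $X$ a single point. So each $Z(v,0)$ is nowhere dense, and the points with no tube form a residual set. The points with dense orbit do as well.

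For part 3, fix $r\in\NN$ and a non-empty open set $U$. By minimality there is $D\in\NN$ such that $X=\bigcup_{u\in B_D}S^{-u}U$. No point is $(r+D)$-tube-free, so the shifts of the sets $Z(v,(r+D)|v|)$ cover $X$. By Baire's theorem, one of these sets contains a non-empty open set $G$. For some $u\in B_D$ the open set $S^uG\cap U$ is non-empty, and it lies in $Z(v,r|v|)$. Thus $\bigcup_vZ(v,r|v|)$ has dense interior for each $r$, and we intersect over $r$.
\end{proof}

\subsection{Generic measures}\label{SSEC_GENERIC}

A point $y\in X$ is \emph{generic} for $\mu$ if, for every axis-parallel cube $Q\subset[0,\infty)^d$ of positive side,
$$\frac{1}{|\ZZ^d\cap nQ|}\sum_{a\in\ZZ^d\cap nQ}\delta_{S^ay}\longrightarrow\mu\qquad(n\to\infty)$$
in the weak$^*$ topology. A measure is \emph{generic} if it has a generic point. For $d=1$ this is the usual notion.

If $\mu$ is ergodic, then $\mu$-almost every point is generic for $\mu$. Indeed, the pointwise ergodic theorem \cite[Chapter 6]{Kr} gives convergence along the dilates of each box $\prod_i[0,b_i]$ with rational $b_i>0$. Cubes follow by inclusion--exclusion and approximation.

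\subsection{Rauzy complexes}\label{SSEC_RAUZY}

A \emph{cell} of $\RR^d$ is a set $a+[0,1]^J$, where $a\in\ZZ^d$ is its \emph{base point}, $J\subseteq\{1,\dots,d\}$, and the coordinates outside $J$ are not varied. Its \emph{$r$-label} in $x\in X$ consists of $J$ and the restriction of $S^ax$ to $B_r+\{0,1\}^J$. The label of a cell determines the labels of its faces.

The \emph{Rauzy complex} $\Gamma_r$ is the finite CW complex with one cube for each $r$-label that occurs in $X$, with faces attached according to their labels. For $d=1$ it is the Rauzy graph on words of length $2r+1$. Each $x\in X$ defines a cellular map
$$\varphi_r=\varphi^x_r:\RR^d\to\Gamma_r.$$
Two points have the same image if and only if they differ by an element of $\ZZ^d$ and the smallest cells containing them have the same $r$-label.

For $r\geq r'$, restriction of labels gives a cellular map $\Gamma_r\to\Gamma_{r'}$ that carries $\varphi_r$ to $\varphi_{r'}$. The suspension $\Omega_X$ is the inverse limit of the $\Gamma_r$; this is G\"ahler's construction \cite[Chapter 2]{Sa}. Hence
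\begin{equation}\label{EQ_LIMIT}
\check H^j(\Omega_X;\FF)=\varinjlim_r H^j(\Gamma_r;\FF).
\end{equation}
For $j=d$, this is the space of locally constant functions $X\to\FF$ modulo the span of the functions $f-f\circ S^u$. Invariant measures therefore define real-valued linear functionals on $\check H^d(\Omega_X;\QQ)$, and distinct ergodic measures define linearly independent ones.

\section{Local Periods}\label{SEC_PERIODS}

We will use the Steinitz lemma in the following form \cite{GS}. If finitely many vectors of norm at most $1$ in a $d$-dimensional normed space sum to zero, then they can be ordered so that all partial sums have norm at most $d$.

\begin{lemm}\label{LEM_LATTICE}
Let $F\subseteq B_s$ generate the group $L\subseteq\ZZ^d$ and span the subspace $V\subseteq\RR^d$.
\begin{enumerate}
\item Every point of $V$ is within $ds/2$ of $L$.
\item Suppose $x(a+v)=x(a)$ for all $v\in F$ and $a\in q+B_R$. Then $x(a)=x(b)$ for all $a,b\in q+B_{R-2ds}$ with $b-a\in L$.
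\end{enumerate}
\end{lemm}

\begin{proof}
For part 1, choose a basis of $V$ in $F$ and round coordinates to the nearest integer.

For part 2, write $b-a=v_1+\dots+v_N$ with $v_i\in F\cup(-F)$. The vectors $v_i-(b-a)/N$ have norm at most $2s$ and sum to zero. By the Steinitz lemma we may order them so that each point $a+v_1+\dots+v_i$ is within $2ds$ of the segment from $a$ to $b$. All of these points then lie in $q+B_R$. Consecutive ones differ by $\pm v$ for some $v\in F$, so they carry the same letter.
\end{proof}

\begin{defn}
A position $q\in\ZZ^d$ is \emph{$(R,s)$-aperiodic} in $x$ if $x[q+v]_R\neq x[q]_R$ for every $v\in B_s\setminus\{0\}$.
\end{defn}

The next result is the key step. Its proof selects an occurrence of a pattern at which the local periods span as little as possible, and shows that those periods can never break.

\begin{prop}\label{PROP_KEY}
Let $r,s\in\NN$ and $R=r+6d^2s$. Suppose that $x$ has no tube with radius $r$ and period of length at most $s$. Then every pattern of radius $r$ that occurs in $x$ occurs at an $(R,s)$-aperiodic position.
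\end{prop}

\begin{proof}
Let $O\neq\emptyset$ be the set of positions at which the pattern occurs, and suppose that none of them is $(R,s)$-aperiodic. For $q\in\ZZ^d$ and a radius $\rho$, put
$$F_\rho(q)=\{v\in B_s:\ x[q+v]_\rho=x[q]_\rho\},$$
and let $V_\rho(q)$ be its real span. The set $F_\rho(q)$ decreases as $\rho$ increases, and it is determined by $x[q]_{\rho+s}$. For $0\leq j\leq d$ let
$$\rho_j=r+ds+5djs,\qquad k_j=\min_{q\in O}\dim V_{\rho_j}(q).$$
Because $\rho_d\leq R$, we have $d\geq k_0\geq\dots\geq k_d\geq1$. So $k_j=k_{j+1}$ for some $j<d$. Write $\rho=\rho_j$, choose $q_0\in O$ with $\dim V_\rho(q_0)=k_j$, and set
$$V=V_\rho(q_0),\qquad O'=\{q\in q_0+V:\ q\in\ZZ^d,\ x[q]_{\rho+s}=x[q_0]_{\rho+s}\}.$$
Then $q_0\in O'\subseteq O$, and $F_\rho(q)=F_\rho(q_0)$ for every $q\in O'$.

Let $q\in O'$, and let $L(q)$ be the group generated by $F_{\rho_{j+1}}(q)$. Its span is contained in $V_\rho(q)=V$ and has dimension at least $k_{j+1}=\dim V$. So $L(q)$ spans $V$. As $\rho_{j+1}=\rho+5ds$, Lemma \ref{LEM_LATTICE}(2) shows that points of $q+B_{\rho+3ds}$ that differ by an element of $L(q)$ carry the same letter. Since $s+\frac32ds\leq3ds$, we obtain
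\begin{equation}\label{EQ_STEP}
q+\ell\in O'\quad\text{for all $q\in O'$ and $\ell\in L(q)$ with }|\ell|\leq\tfrac32ds.
\end{equation}

We claim that every point $a\in q_0+V$ is within $ds$ of $O'$. Let $q\in O'$ be a closest point to $a$, and suppose that $|a-q|>ds$. Take $b$ on the segment from $q$ to $a$ with $|b-q|=ds$. By Lemma \ref{LEM_LATTICE}(1) there is $\ell\in L(q)$ with $|b-q-\ell|\leq ds/2$. Then $|\ell|\leq\frac32ds$, so $q+\ell\in O'$ by \eqref{EQ_STEP}. However,
$$|a-(q+\ell)|\leq|a-b|+\tfrac12ds=|a-q|-\tfrac12ds,$$
which contradicts the choice of $q$. This proves the claim.

Finally, fix a non-zero $v\in F_\rho(q_0)$, and let $c\in\ZZ^d$ be within $r$ of the line $q_0+\RR v$. By the claim, $c$ is within $r+ds\leq\rho$ of some $q\in O'$. Because $v\in F_\rho(q)$, we have $x(c+v)=x(c)$. So $x$ has a tube with radius $r$ and period $v\in B_s$, a contradiction.
\end{proof}

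We next count aperiodic positions.

\begin{nota}\label{NOTA_SCALES}
Let $X$ be a subshift with $\alpha=\alpha(X)<\infty$. Given $\lambda\in\NN$, set
$$M=2\lambda+14d^2,\qquad K=\lfloor M^d\alpha\rfloor.$$
For $n\geq M$, set
$$s=\lfloor n/M\rfloor,\qquad r=\lambda s,\qquad R=r+6d^2s,\qquad t=\lfloor s/2\rfloor.$$
We call $n$ \emph{efficient} if $p_X(n)<(K+1)s^d$. Since $n/s\to M$, there are infinitely many efficient $n$. For $x\in X$ and an $(R,s)$-aperiodic position $q$ in $x$, let
$$\CCC(x,q)=\{x[q+u]_{R+t}:\ u\in B_t\}.$$
\end{nota}

\begin{lemm}\label{LEM_COUNT}
If $n$ is efficient, then at most $K$ of the sets $\CCC(x,q)$ can be pairwise disjoint.
\end{lemm}

\begin{proof}
Suppose that $x[q+u]_{R+t}=x[q+u']_{R+t}$ with $u,u'\in B_t$. Then $x[q]_R=x[q+u'-u]_R$ and $u'-u\in B_s$, so $u=u'$. Hence $|\CCC(x,q)|=(2t+1)^d\geq s^d$. On the other hand $2(R+t)+1\leq Ms\leq n$, so $X$ has at most $p_X(n)<(K+1)s^d$ patterns of radius $R+t$.
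\end{proof}

\begin{prop}\label{PROP_COVER}
Let $x\in X$ be $\kappa$-tube-free, let $\lambda\geq\kappa$, and let $K$ be as in Notation \ref{NOTA_SCALES}. Then for arbitrarily large $s$ there are positions $q_1,\dots,q_K\in\ZZ^d$, not necessarily distinct, with the following property. For every $a\in\ZZ^d$ there are $i\in\{1,\dots,K\}$ and $u\in B_s$ such that
$$x[a]_{\lambda s}=x[q_i+u]_{\lambda s}.$$
\end{prop}

\begin{proof}
Take an efficient $n$ so large that Proposition \ref{PROP_KEY} applies to $x$, $r$ and $s$. Choose a maximal family of $(R,s)$-aperiodic positions $q_i$ for which the sets $\CCC(x,q_i)$ are pairwise disjoint. It has at most $K$ members by Lemma \ref{LEM_COUNT}.

Given $a$, there is an $(R,s)$-aperiodic position $q$ with $x[q]_r=x[a]_r$. By maximality,
$$x[q+u']_{R+t}=x[q_i+u'']_{R+t}$$
for some $i$ and some $u',u''\in B_t$. Therefore $x[a]_r=x[q_i+u''-u']_r$, and $u''-u'\in B_s$.
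\end{proof}

\section{Just complexes and covers}\label{SEC_COMPLEXES}

No subshift appears in this section. Homology has coefficients in a fixed field $\FF$. We say that a continuous map has \emph{rank at most $b$} if the induced map on each homology group has rank at most $b$.

The first statement is a version of a lemma of Gromov \cite{Gr}; see also \cite{Ab}. Its proof is in the appendix.

\begin{prop}\label{PROP_NERVE}
Let $Y^0\to Y^1\to\dots\to Y^{j+1}$ be cellular maps of finite CW complexes. For each $l$ let $N^l_1,\dots,N^l_K$ be subcomplexes of $Y^l$, and write $N_I^l=\bigcap_{i\in I}N_i^l$. Assume that
\begin{enumerate}
\item $Y^0=N_1^0\cup\dots\cup N_K^0$,
\item each $N_i^l$ is mapped into $N_i^{l+1}$, and
\item each map $N_I^l\to N_I^{l+1}$, with $I\neq\emptyset$, has rank at most $b$.
\end{enumerate}
Then $H_j(Y^0)\to H_j(Y^{j+1})$ has rank at most $bK^{j+1}$.
\end{prop}

The second statement will be used to check condition (3). For $q\in\ZZ^d$ and $t\in\NN$, write $Q(q,t)=q+[-t,t]^d$.

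\begin{lemm}\label{LEM_TORUS}
Let $L\subseteq\ZZ^d$ be generated by a subset of $B_{2t}$, and let $E_T$ denote the image of $Q(q,T)$ in $\RR^d/L$. Then the inclusion $E_t\to E_{(d+1)t}$ has rank at most $2^d$.
\end{lemm}

\begin{proof}
Let $V$ be the span of $L$. By Lemma \ref{LEM_LATTICE}(1),
$$Q(q,t)+V\subseteq Q(q,(d+1)t)+L.$$
So the inclusion factors through $(Q(q,t)+V)/L$. This space is the product of a convex set with the torus $V/L$, whose Betti numbers are at most $2^d$.
\end{proof}

\section{Ergodic theory on subshifts}\label{SEC_ERG}

\subsection{Counting measures}

The following statement applies to every subshift.

\begin{prop}\label{PROP_MEASURES}
Let $X$ be a subshift with $\alpha=\alpha(X)<\infty$. At most $(2\kappa+14d^2)^d\alpha$ measures have a generic point in the orbit closure of some $\kappa$-tube-free point of $X$.
\end{prop}

\begin{proof}
Use Notation \ref{NOTA_SCALES} with $\lambda=\kappa$, and suppose that $\mu_0,\dots,\mu_K$ are distinct measures of this kind. Let $y_i$ be generic for $\mu_i$ and lie in the orbit closure of the $\kappa$-tube-free point $x_i\in X$. Write $e=(1,\dots,1)$.

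Let $n$ be large and efficient. The pattern $y_i[re]_r$ occurs in $x_i$. By Proposition \ref{PROP_KEY} there is an $(R,s)$-aperiodic position $q_i$ in $x_i$ with
$$x_i[q_i]_r=y_i[re]_r.$$
By Lemma \ref{LEM_COUNT}, two of the $K+1$ sets $\CCC(x_i,q_i)$ intersect. So $x_i[q_i+u]_{R+t}=x_j[q_j+u']_{R+t}$ for some $i\neq j$ and $u,u'\in B_t$. Since $2t\leq r$, it follows that
\begin{equation}\label{EQ_SHARED}
y_i[re+u]_t=y_j[re+u']_t.
\end{equation}

Pass to a sequence of $n$ along which $i$ and $j$ are constant and $u/s$ and $u'/s$ converge. Then $re+u+B_t$ differs in $o(s^d)$ points from $\ZZ^d\cap sQ$, where $Q\subset[0,\infty)^d$ is a fixed cube of side $1$. Hence the frequency of any fixed pattern $w$ within the left side of \eqref{EQ_SHARED} tends to $\mu_i([w])$. In the same way, its frequency within the right side tends to $\mu_j([w])$. So $\mu_i=\mu_j$, a contradiction.
\end{proof}

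\begin{proof}[Proofs of Theorem \ref{THM_MAIN}(1) and Theorem \ref{THM_ALL}(1)]
Under the hypothesis of the Main Theorem, every point of $X$ lies in the orbit closure of a $\kappa$-tube-free point. So Proposition \ref{PROP_MEASURES} counts all generic measures.

By Lemma \ref{LEM_TUBES}(1), a non-trivial totally ergodic measure has a generic point with no tube. So Proposition \ref{PROP_MEASURES} applies with $\kappa=1$, and $(2+14d^2)^d\leq(4d)^{2d}$.
\end{proof}

\subsection{Absence of mixing}

We first show that a bounded set of long vectors produces repetitions near every position.

\begin{lemm}\label{LEM_RETURNS}
Let $x$ be a $1$-tube-free point of a subshift $X$ with $\alpha(X)<\infty$. There is $K\in\NN$ such that, for arbitrarily large $s$, some set $G\subset\ZZ^d$ has the following properties.
\begin{enumerate}
\item $|G|\leq K+K^{K+1}$, and $|v|\geq s$ for all $v\in G$.
\item Every $a\in\ZZ^d$ is within $(3K+1)s$ of a position $c$ such that $x[c+v]_{5s}=x[c]_{5s}$ for some $v\in G$.
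\end{enumerate}
\end{lemm}

\begin{proof}
Apply Proposition \ref{PROP_COVER} with $\lambda=20$. Call $c$ a \emph{center of type $i$} if $x[c]_{19s}=x[q_i]_{19s}$. Every position is within $s$ of a center.

Call the type $i$ \emph{thin} if $x[q_i+v]_{10s}=x[q_i]_{10s}$ for some $v\in B_{4s}\setminus\{0\}$. In that case fix such a $v$, and let $v_i$ be its least positive multiple of length at least $s$. Then $|v_i|\leq4s$, and $x[c+v_i]_{5s}=x[c]_{5s}$ at every center $c$ of type $i$. Put each such $v_i$ in $G$.

Given $a$, let $e_1=(1,0,\dots,0)$ and choose for $0\leq l\leq K$ a center $c_l$, of type $i_l$, within $s$ of $a+3lse_1$. If some $i_l$ is thin, then (2) holds with $c=c_l$. Suppose that none is thin. The vector $g=c_{l+1}-c_l$ satisfies
$$|g-3se_1|\leq2s,\qquad x[q_{i_l}+g]_{14s}=x[q_{i_{l+1}}]_{14s}.$$
If $g'$ also satisfies these two conditions, then $v=g'-g$ lies in $B_{4s}$ and
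$$x[q_{i_{l+1}}+v]_{10s}=x[q_{i_l}+g']_{10s}=x[q_{i_{l+1}}]_{10s}.$$
As $i_{l+1}$ is not thin, $g'=g$. So the list $(i_0,\dots,i_K)$ determines all of the differences $c_{l'}-c_l$.

Two entries of the list are equal. Let $l<l'$ be the lexicographically first pair with $i_l=i_{l'}$, and put $v=c_{l'}-c_l$ in $G$. This adds at most one vector for each list. The first coordinate of $v$ is at least $s$, and (2) holds with $c=c_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM_ALL}(2)]
Suppose that $\mu$ is mixing and non-trivial. Then $\mu$ is totally ergodic. By Lemma \ref{LEM_TUBES}(1) it is non-atomic and has a generic point $x$ with no tube. Fix $m\in\NN$, and take $s\geq m$ and $G$ as in Lemma \ref{LEM_RETURNS}.

Consider the positions $b$ such that $x[b+v]_m=x[b]_m$ for some $v\in G$. Every translate of $B_{(3K+2)s}$ contains a translate of $B_s$ consisting of such positions. So they have lower density at least $(3K+2)^{-d}$, and genericity gives
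$$\sum_{v\in G}\mu\{y:\ y[v]_m=y[0]_m\}\geq(3K+2)^{-d}.$$
Let $s\to\infty$. All vectors of $G$ have length at least $s$, so mixing yields
$$(K+K^{K+1})\sum_w\mu([w])^2\geq(3K+2)^{-d},$$
where $w$ runs over the patterns of radius $m$. As $\mu$ is non-atomic, the left side tends to $0$ when $m\to\infty$. This is a contradiction.
\end{proof}

\section{From patterns to complexes}\label{SEC_COHOM}

Let $X$ be as in the Main Theorem, and fix a $\kappa$-tube-free point $x$ with dense orbit. Every label that occurs in $X$ occurs in $x$, so the maps $\varphi_r=\varphi_r^x$ are onto. For $q\in\ZZ^d$ and $t\in\NN$, define the subcomplex
$$N_r(q,t)=\varphi_r(Q(q,t))\subseteq\Gamma_r.$$
It depends only on the pattern $x[q]_{r+t}$. Its own topology may be complicated, but little of that topology survives when $r$ is decreased and $t$ is increased.

\begin{lemm}\label{LEM_LOCAL}
If $r-r'\geq(5d+2)t$, then the restriction map $N_r(q,t)\to N_{r'}(q,(d+1)t)$ has rank at most $2^d$.
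\end{lemm}

\begin{proof}
Put $T=(d+1)t$ and
$$F=\{b-a:\ a,b\in q+B_t,\ x[a]_r=x[b]_r\}\subseteq B_{2t}.$$
Let $L$ be the group generated by $F$, and let $E_t\subseteq E_T\subseteq\RR^d/L$ be as in Lemma \ref{LEM_TORUS}.

If two points of $Q(q,t)$ have the same image under $\varphi_r$, then their difference is the difference of the base points of two cells with the same $r$-label, and so it lies in $F$. The projection $Q(q,t)\to E_t$ therefore induces a continuous map $\theta:N_r(q,t)\to E_t$.

Each $v\in F$ satisfies $x(c+v)=x(c)$ for all $c\in q+B_{r-t}$. By Lemma \ref{LEM_LATTICE}(2), points of $q+B_{r-(4d+1)t}$ that differ by an element of $L$ carry the same letter. This cube contains $q+B_{T+r'}$. Hence two cells of $Q(q,T)$ that differ by an element of $L$ have the same $r'$-label. So $\varphi_{r'}$ induces a continuous map $\psi:E_T\to N_{r'}(q,T)$.

The composition
$$N_r(q,t)\xrightarrow{\ \theta\ }E_t\hookrightarrow E_T\xrightarrow{\ \psi\ }N_{r'}(q,T)$$
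sends $\varphi_r(a)$ to $\varphi_{r'}(a)$, so it is the restriction map. The claim follows from Lemma \ref{LEM_TORUS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM_MAIN}(2)]
Let $\lambda=\kappa+10(d+3)^{d+1}$, and take $K$, $s$ and $q_1,\dots,q_K$ from Proposition \ref{PROP_COVER}. Define
$$t_l=2s(d+3)^l,\qquad r_0=\lambda s-1,\qquad r_{l+1}=r_l-(5d+2)t_l.$$
Since $\sum_{l=0}^d(5d+2)t_l<10(d+3)^{d+1}s$, we have $r_{d+1}\geq s$. For $0\leq l\leq d+1$ put
$$Y^l=\Gamma_{r_l},\qquad N_i^l=N_{r_l}(q_i,t_l).$$
We check the conditions of Proposition \ref{PROP_NERVE} with $b=2^d$.

The $r_0$-label of a cell with base point $a$ is determined by its directions $J$ and by $x[a]_{\lambda s}$. By Proposition \ref{PROP_COVER}, it is also the label of a cell with base point in some $q_i+B_s$. That cell lies in $Q(q_i,2s)$, which proves condition (1). Condition (2) is clear.

For condition (3), we may assume that $N_I^l$ is non-empty. Then it contains a vertex. So there are points $a_i\in q_i+B_{t_l}$, $i\in I$, for which the patterns $x[a_i]_{r_l}$ all coincide. Fix $h\in I$. For each $i\in I$,
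\begin{align*}
N_{r_{l+1}}(q_h,(d+1)t_l)&\subseteq N_{r_{l+1}}(a_h,(d+2)t_l)\\
&=N_{r_{l+1}}(a_i,(d+2)t_l)\subseteq N_{r_{l+1}}(q_i,(d+3)t_l)=N_i^{l+1}.
\end{align*}
The equality in the middle holds because $r_{l+1}+(d+2)t_l\leq r_l$. Therefore the map $N_I^l\to N_I^{l+1}$ factors as
$$N_I^l\subseteq N_{r_l}(q_h,t_l)\longrightarrow N_{r_{l+1}}(q_h,(d+1)t_l)\subseteq N_I^{l+1}.$$
It has rank at most $2^d$ by Lemma \ref{LEM_LOCAL}.

By Proposition \ref{PROP_NERVE} and duality, the map $H^j(\Gamma_{r_{j+1}};\FF)\to H^j(\Gamma_{r_0};\FF)$ has rank at most $2^dK^{j+1}$. By \eqref{EQ_LIMIT}, any finite dimensional subspace of $\check H^j(\Omega_X;\FF)$ lies in the image of $H^j(\Gamma_m;\FF)$ for some $m$. If we choose $s\geq m$, then $r_{j+1}\geq m$, so the subspace has dimension at most $2^dK^{j+1}$. We conclude that
$$\dim\check H^j(\Omega_X;\FF)\leq2^d\big((2\lambda+14d^2)^d\alpha\big)^{j+1}.\qedhere$$
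\end{proof}

\begin{proof}[Proof of Corollary \ref{COR_DICHOTOMY}]
Every orbit is dense. If some point is $\kappa$-tube-free for some $\kappa$, then the Main Theorem gives (1). Otherwise Lemma \ref{LEM_TUBES}(3) gives (2).
\end{proof}

\section{Examples}\label{SEC_EXAMPLES}

\subsection{Products}

Given aperiodic minimal subshifts $Y_1,\dots,Y_d\subseteq\AAA^\ZZ$, let $X$ consist of the points $x(a)=(y_1(a_1),\dots,y_d(a_d))$ with $y_i\in Y_i$. Then $X$ is minimal, $p_X=\prod_ip_{Y_i}$, and products of ergodic measures are ergodic. A tube with radius $1$ and a period $v$ with $v_i\neq0$ would make $y_i$ periodic. So all points are $1$-tube-free.

Take $Y_2,\dots,Y_d$ to be Sturmian, with complexity $n+1$. For each $k\geq2$, \cite[Theorem 1.3]{CK1} provides a minimal $Y_1$ with $\alpha(Y_1)=|\EEE(Y_1)|=k$. Then $\alpha(X)=k$ and $|\EEE(X)|\geq k$. Thus the constant in Theorem \ref{THM_MAIN}(1) cannot be smaller than $1$.

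For any $\omega(n)\to\infty$, \cite{CK2} provides a minimal $Y_1$ with uncountably many ergodic measures and $\liminf p_{Y_1}(n)/(n\,\omega(n))=0$. Thus $n^d$ cannot be replaced by $n^d\omega(n)$.

\subsection{An example with tubes}

The purpose of the next construction is to show that the second alternative in Corollary \ref{COR_DICHOTOMY} is needed.

\begin{prop}
For each $d\geq2$ there is a minimal subshift $X$ on which $\ZZ^d$ acts freely, with $p_X(n)=O(n^d)$ and uncountably many ergodic measures. In particular, both conclusions of the Main Theorem fail for $X$.
\end{prop}

\begin{proof}
By taking a product with Sturmian subshifts, it suffices to treat $d=2$. Let $b_k=2^{2k+5}$, $N_0=1$ and $N_{k+1}=b_kN_k$. The \emph{level} $\ell(j)$ of $j\in\ZZ$ is the largest $k$ such that $N_k$ divides $j$, with $\ell(0)=\infty$.

For $\sigma\in\{0,1\}^k$ we define a binary word $W_\sigma$ of length $N_k-1$, called a \emph{$k$-block}. The $0$-block is empty. For $\beta\in\{0,1\}$, let
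$$W_{\sigma\beta}=U_1\,\beta\,U_2\,\beta\cdots\beta\,U_{b_k}.$$
Here $U_1=U_{b_k}=W_{0^k}$, the words $U_2,\dots,U_{2^k+1}$ list all of the $k$-blocks, and every other $U_i$ is $W_\sigma$. The proportion of the $U_i$ that differ from $W_\sigma$ is at most $3\cdot2^{-k-5}$, and these numbers sum to less than $1/4$.

Define $y\in\{0,1\}^\ZZ$ by requiring that it read $W_{0^k}\,0\,W_{0^k}$ on the interval $(-N_k,N_k)$ for every $k$. Then $y$ has a $k$-block between any two consecutive multiples of $N_k$, and it has $W_{0^k}$ on both sides of every multiple of $N_{k+1}$. Define $z\in\{0,1\}^{\ZZ^2}$ by setting $z(i,j)=1$ exactly when $2^{\ell(j)}$ divides $i$; for $j=0$ this means $i=0$. Let $X$ be the orbit closure of
$$x(i,j)=(y(j),z(i,j)).$$

\emph{Minimality and freeness.} The restriction of $x$ to $(-2^{k+1},2^{k+1})\times(-N_k,N_k)$ reappears around every $(i,j)$ with $2^{k+1}\mid i$, $\ell(j)=k+1$ and $y(j)=0$. Every $(k+3)$-block contains such a $j$, so $X$ is minimal. Row $0$ is the only row of $z$ with a single $1$, so $x$ has no period. By minimality, no point of $X$ has one.

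\emph{Complexity.} Let $N_{k-1}<n\leq N_k$. Since $N_{k-1}\geq2^{(k-1)^2}$, we have $2^{5k}=o(n)$. An $n\times n$ window meets at most one row of level at least $k$.

Suppose that it meets no row of level greater than $k$. Then its pattern is determined by its position modulo $2^k\ZZ\times N_k\ZZ$, two $k$-blocks and one bit. This gives at most $2^{3k+1}N_k\leq2^{5k+4}n=o(n^2)$ patterns.

Suppose that it meets a row $j$ of level greater than $k$. Then its pattern is determined by the height of that row, the bit $y(j)$, the word that $z$ shows on that row, and the horizontal position modulo $2^k$. For the last two data together, there are at most $2^k$ choices if the word has no $1$, at most $n$ if it has exactly one, and at most $\sum_{2^\ell<n}2^\ell<2n$ otherwise. Altogether $p_X(n)\leq6n^2+o(n^2)$.

\emph{Measures.} Let $A_m\subset X$ be the clopen set on which the $z$-coordinate reads $10^{2^m-1}1$ horizontally from the origin. In $x$, this word starts exactly at the $1$'s on rows of level $m$. Every $2^m\times N_{m+1}$ rectangle contains $b_m-1$ such positions, so all invariant measures give $A_m$ the same positive mass. Let $f_m(\mu)\in[0,1]$ be the conditional $\mu$-probability, given $A_m$, that the $y$-coordinate at the origin is $1$. This is an affine function of $\mu$.

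For $\sigma=\sigma_0\sigma_1\cdots\in\{0,1\}^{\NN\cup\{0\}}$, let $\mu_\sigma$ be a weak$^*$ limit point of the empirical measures of $x$ on squares of side $N_k-1$ whose rows form the $k$-block $W_{\sigma_0\cdots\sigma_{k-1}}$. For $k>m$, at least $3/4$ of the $(m+1)$-blocks in that block equal $W_{\sigma_0\cdots\sigma_m}$. Hence
$$|f_m(\mu_\sigma)-\sigma_m|\leq1/4\quad\text{for all }m.$$
If $\EEE(X)$ were countable, the coefficient vectors of the ergodic decompositions of the $\mu_\sigma$ would form an uncountable $\frac12$-separated subset of $\ell^1(\EEE(X))$. This is impossible, so $\EEE(X)$ is uncountable. By Section \ref{SSEC_RAUZY}, $\check H^2(\Omega_X;\QQ)$ is then infinite dimensional.
\end{proof}

\section{Future Work}\label{SEC_FUTURE}

The best constant in Theorem \ref{THM_MAIN}(1) for $\kappa=1$ lies between $1$ and $(4d)^{2d}$. Does Boshernitzan's inequality $|\EEE(X)|\leq\alpha(X)$ hold for minimal subshifts without tubes in every dimension? If so, one may also ask for a local condition on the Rauzy complexes that lowers the constant further, as the regular bispecial condition does in \cite{DF}.

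The exponent $j+1$ in Theorem \ref{THM_MAIN}(2) arises because we count all intersections of the sets $N_i^l$. We do not know whether the Betti numbers are bounded linearly in $\alpha$.

Finally, Proposition \ref{PROP_COVER} gives a bounded number of overlapping patterns at infinitely many scales. Can these be cut into a bounded number of disjoint supertiles? That would place the subshifts of the Main Theorem in a hierarchical framework like that of \cite{FS}.

\appendix

\section{Proof of Proposition \ref{PROP_NERVE}}

By conditions (1) and (2), the map $Y^0\to Y^{j+1}$ factors through the subcomplexes $\bigcup_iN_i^l$. So we may assume that $Y^l=\bigcup_iN_i^l$ for all $l$.

A finite cover by subcomplexes has a Mayer--Vietoris spectral sequence \cite[Section VII.4]{Br},
$$E^1_{a,c}=\bigoplus_{|I|=a+1}H_c(N_I^l)\ \Longrightarrow\ H_{a+c}(Y^l),$$
which is natural for cellular maps that respect the covers. It gives filtrations
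$$0=\Phi^l_{-1}\subseteq\Phi^l_0\subseteq\dots\subseteq\Phi^l_j=H_j(Y^l)$$
that are preserved by the maps $g_l:H_j(Y^l)\to H_j(Y^{l+1})$. The quotient $\Phi_a^l/\Phi_{a-1}^l$ is naturally a subquotient of $E^1_{a,j-a}$. Passing to a subquotient does not increase the rank of a linear map. So, by condition (3), the map induced by $g_l$ on this quotient has rank at most $b\binom{K}{a+1}$.

Let $P_0=H_j(Y^0)$, and for $0\leq l\leq j$ define
$$P_{l+1}=\{\xi\in P_l:\ g_l\cdots g_0\,\xi\in\Phi^{l+1}_{j-l-1}\}.$$
The image of $P_l$ in $H_j(Y^l)$ lies in $\Phi^l_{j-l}$. Hence $P_{l+1}$ has codimension at most $b\binom{K}{j-l+1}$ in $P_l$. Moreover, $P_{j+1}$ is contained in the kernel of $g_j\cdots g_0$. The rank of this composition is therefore at most
$$b\sum_{a=0}^j\binom{K}{a+1}\leq bK^{j+1}.$$
The last inequality holds because every non-empty set of at most $j+1$ indices is the set of entries of a $(j+1)$-tuple. \qed

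\end{document}
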